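\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ShT}{\mathrm{Sh}_{\mathcal{T}}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[From Deninger's dynamical system to the Weil-\'etale topos]
{On the morphism from Deninger's dynamical system to the Weil-\'etale topos}
\author{Claude}
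\date{Autonomous unpublished manuscript}

\begin{abstract}
Morin defined a morphism from a topos attached to Deninger's conjectural
dynamical system in characteristic $p$ to the Weil-\'etale topos, and stated
that it respects the flow, the closed orbits and the leaves. Two assertions of
his theorem fail as printed, because a closed subspace defines an open subtopos
of the big topos, and usually not a closed one. We give a short proof of the
other assertions and determine exactly when these two fail. The same argument
proves the whole statement once big sheaves are replaced by sheaves with values
in the topos of spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Deninger has proposed that an arithmetic scheme should give rise to a foliated
dynamical system whose closed orbits are the closed points of the scheme
\cite{D1,D2}. He has since constructed approximations to such systems, in which
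a closed point corresponds to a compact packet of orbits \cite{D3}.
Lichtenbaum, with special values of zeta functions in view, introduced the
Weil-\'etale topos of a variety $Y$ over a finite field \cite{L}. Flach and
Morin \cite[\S3]{FM} describe it as a fibre product, and work with a version
$Y_W$ defined over the topos $\T$ of sheaves on topological spaces.

Morin compared the two objects in \cite{M}. Assuming that a dynamical system
$M_Y$ is attached functorially to $Y$, his main theorem
\cite[Th\'eor\`eme 3.11]{M} has three parts. (i) There is a morphism $d$,
compatible with the flow, from the big equivariant topos of $M_Y$ to $Y_W$.
(ii) The inverse image of a closed point of $Y$ is the corresponding closed
orbit. (iii) The leaves on both sides are closed subtopoi, they correspond
under $d$, and the Weil-\'etale leaves are equivalent to
$\overline{Y}_{et}\times\T$.

Our aim is a simpler proof. However, \emph{the theorem is false as printed, so
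we do not prove it as printed}. The leaves are not closed, even when $Y$ is a
point and nothing is conjectural, and (ii) holds only for an orbit which is
open in $M_Y$. Both failures come from \cite[Lemmes 4.3, 4.4]{M}. We know of no
earlier correction, and of no other proof. We establish two statements by a
single argument.
\begin{itemize}
\item All of (i), (ii) and (iii) hold if the big topos of each space $Z$,
including the circle which parametrizes the leaves, is replaced by
$\Sh(Z)\times\T$, and likewise equivariantly (Theorem \ref{main}). The topos
$Y_W$, its flow and its closed points are unchanged.
\item With the original definitions, everything holds except the two
assertions named above, and we find their correct form (Theorem \ref{big}).
\end{itemize}
Neither statement requires $Y$ to be smooth or proper.

In the first section we list the general facts that we use and describe the
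subtopos of a big topos defined by a subspace. In the second we attach topoi to
a flow over a circle. Such a flow amounts to one homeomorphism of one leaf, so
the equivariant open--closed decomposition follows at once from the ordinary
one (Lemma \ref{small}). This lemma takes the place of the systems of sheaves
indexed by all spaces, and of the descent along simplicial topoi, used in
\cite{M}. The third section contains the two theorems and the counterexamples.

No result of \cite{M} is assumed, but several ideas are taken from it: defining
$d$ by the universal property of $Y_W$, recognizing an orbit by its open
complement, and computing a leaf as a limit over finite extensions. The use of
$\T$-valued sheaves is suggested in \cite[\S6.6]{M}, for another purpose.

\section{Preliminaries}

\subsection{Topoi}
Diagrams and fibre products of topoi are understood in the $2$-categorical
sense, and universes are suppressed. Let $\T$ be the topos of sheaves on the
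category of topological spaces with the open cover topology, and $y$ the Yoneda
embedding. For a topological group $G$, let $B_G$ be the topos of
$y(G)$-objects of $\T$. If $G$ is discrete or profinite, $B^{sm}_G$ is the
topos of continuous $G$-sets. We use the following standard facts.

\begin{enumerate}
\item[(T1)] Let $C$ be a site with finite limits, for instance a topos. A left
exact functor from $C$ to a topos $\cX$ which takes coverings to epimorphic
families extends to the inverse image of a morphism $\cX\to\widetilde{C}$.
Isomorphisms of such functors extend uniquely \cite[IV.4.9]{SGA4}.

\item[(T2)] For $f:\cX'\to\cX$ and $A\in\cX$ one has
$\cX'\times_{\cX}(\cX/A)\simeq\cX'/f^*A$ \cite[IV.5.11]{SGA4}.

\item[(T3)] A subobject $V$ of the final object of $\cX$ defines the open
subtopos $\cX/V$. Its \emph{closed complement} consists of the objects whose
restriction to $V$ is final. A morphism $f:\cX'\to\cX$ factors through the
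closed complement if and only if $f^*V$ is initial. Hence the inverse image of
the closed complement of $V$ is the closed complement of $f^*V$
\cite[IV.9]{SGA4}.

\item[(T4)] If $H$ is a discrete subgroup of $G$, where $G$ is $\R$ or is
discrete, taking the fibre over the origin gives $B_G/y(G/H)\simeq B_H$
\cite[IV.5.8]{SGA4}. Also $B_H\simeq B_H^{sm}\times\T$, since both classify
$H$-torsors over $\T$ \cite[IV.5.9]{SGA4}.

\item[(T5)] For a closed subscheme $Z\subset X$, the topos $Z_{et}$ is the
closed complement of $X-Z$ in $X_{et}$ \cite[VIII.6.3]{SGA4}. For a cofiltered
system of quasi-compact, quasi-separated schemes with affine transition maps,
$(\varprojlim X_i)_{et}\simeq\varprojlim (X_i)_{et}$
\cite[VII.5.6, VI.8.2.3]{SGA4}.
\end{enumerate}

\subsection{The big topos of a space with a group action}
Let $G$ act continuously on a space $M$. The big topoi used in \cite{M} are
\[\cS(M):=\T/y(M),\qquad \cS(G;M):=B_G/y(M).\]
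Forgetting the action is the inverse image of a morphism $\T\to B_G$, so (T2)
gives, naturally in $M$,
\begin{equation}\label{forget}
\cS(M)\simeq\cS(G;M)\times_{B_G}\T .
\end{equation}

\begin{lem}\label{sub}
Let $Z\subset M$ be a $G$-stable closed subspace and $U=M-Z$. Then
$i:\cS(G;Z)\to\cS(G;M)$ is an open embedding, and its image is the largest open
subtopos contained in the closed complement of $y(U)$. If $Z$ is open in $M$,
the image equals this closed complement. Otherwise $i$ is not a closed
embedding.
\end{lem}

\begin{proof}
The embedding is open because $y(Z)$ is a subobject of $y(M)$. Let $A$ be $Z$
or $U$, and let $V\subset y(M)$ be a subobject. We claim that
\begin{equation}\label{neg}
V\cap y(A)=\emptyset\iff V\subset y(M-A).
\end{equation}
Indeed, a section $f:X\to M$ of $V$ restricts to a section of $V$ on each point
of $X$. If $V\cap y(A)=\emptyset$, then $f$ takes no value in $A$. The converse
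is clear. By (T3), the case $A=U$ is the maximality assertion. If $Z$ is open,
then $y(M)=y(Z)\sqcup y(U)$, so $\cS(G;Z)$ is the closed complement of $y(U)$.

Conversely, suppose that $\cS(G;Z)$ is the closed complement of some $V$. Then
$V\cap y(Z)=\emptyset$, so $V\subset y(U)$ by \eqref{neg}. The subobject
$F=y(Z)\cup y(U)$ is therefore final over $V$, whence $F\simeq i_*i^*F$. Since
$i^*F$ is final, $F=y(M)$. Thus the identity of $M$ factors locally through $Z$
or through $U$, and $Z$ is open.
\end{proof}

\begin{rem}
Lemmes 4.3 and 4.4 of \cite{M} assert that $i$ is a closed embedding for every
closed stable $Z$. A big sheaf $F$ induces small sheaves $F_M$ on $M$ and $F_Z$
on $Z$, and the proof of Lemme 4.3 tacitly identifies $F_M|_Z$ with $F_Z$. For
$F=y(Z)\cup y(U)$ the sheaf $F_Z$ is final, while $F_M$ has empty stalk at
every boundary point of $Z$.
\end{rem}

\section{The dynamical system in positive characteristic}

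Let $k=\mathbb{F}_q$, with algebraic closure $\kb$ and Galois group $G_k$.
Identify the subgroup $W_k\subset G_k$ generated by the Frobenius $\varphi$
with $\log(q)\mathbb{Z}\subset\R$, and put $\MM=\R/W_k$. By a \emph{system} we
mean a space $M$ with a continuous action of $\R$ and a continuous equivariant
map $M\to\MM$. Its \emph{leaves} are the fibres $F_u$, for $u\in\MM$.

\subsection{Sheaves on a suspension}
The suspension $\Sigma N=(\R\times N)/W_k$ of a $W_k$-space $N$ is a system.
The functor $\Sigma$ is an equivalence with quasi-inverse $M\mapsto F_0$.
Indeed, $(t,x)\mapsto(t,t\cdot x)$ identifies $\R\times F_0$ with
$\R\times_{\MM}M$, which is a covering of $M$ with group $W_k$. Over a small
arc of $\MM$, a map $\Sigma f$ is $\mathrm{id}\times f$. It is thus a local
homeomorphism exactly when $f$ is one.

Let $\Sh(M)$ be the topos of \'etal\'e spaces over $M$, and $\Sh(\R;M)$ the
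category of \'etal\'e spaces with a compatible continuous action of $\R$. By
the above, $\Sh(\R;M)$ is the topos of $W_k$-equivariant sheaves on $F_0$, that
is, of sheaves $P$ with an isomorphism $\varphi^*P\simeq P$. In particular
$\Sh(\R;\MM)=B^{sm}_{W_k}$. Fibre products in $\Sh(\R;M)$ are those of spaces,
and the epimorphic families are the surjective ones. By (T1), base change makes
$\Sh(\R;M)$ functorial in $M$, and forgetting the action defines a morphism
$\Sh(M)\to\Sh(\R;M)$.

\begin{defn}
For a space $Z$ and a system $M$, put
\[\ShT(Z):=\Sh(Z)\times\T,\qquad \ShT(\R;M):=\Sh(\R;M)\times\T .\]
\end{defn}

\begin{lem}\label{small}
If $Z$ is closed in a space $M$, then $\ShT(Z)\to\ShT(M)$ is a closed embedding
complementary to $M-Z$. If $M$ is a system and $Z$ is $\R$-stable, the same
holds for $\ShT(\R;Z)\to\ShT(\R;M)$.
\end{lem}

\begin{proof}
By (T3) we may omit the factor $\T$. For a closed inclusion $i$ of spaces, one
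sees on stalks that the counit $i^*i_*\to\mathrm{id}$ is invertible, and that
the unit $P\to i_*i^*P$ is invertible exactly when $P$ is final on the open
complement. This is the first assertion. For the second, take for $i$ the
inclusion $Z\cap F_0\to F_0$. It commutes with the homeomorphism $\varphi$, so
$i^*$, $i_*$, the unit and the counit lift to equivariant sheaves by transport
of structure. An equivariant map is invertible if and only if the underlying
map is, so both properties persist.
\end{proof}

\subsection{Properties common to the two constructions}
From now on $\E$ stands for either $\cS$ or $\ShT$. In both cases
$\E(\mathrm{point})=\T$.

\begin{prop}\label{common}
There is a commutative square, natural in the system $M$,
\[\xymatrix{\E(M)\ar[r]\ar[d]&\E(\R;M)\ar[d]^{\pi}\\
\Sh(M)\ar[r]&\Sh(\R;M),}\]
whose left arrow is defined and natural for all spaces. Moreover:
\begin{enumerate}
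\item for $M=\MM$, the morphism $\pi$ is the projection
$B_{W_k}\to B_{W_k}^{sm}$;
\item for $E\in\Sh(\R;M)$, one has $\E(\R;E)\simeq\E(\R;M)/\pi^*E$;
\item for $u\in\MM$, one has $\E(F_u)\simeq\E(M)\times_{\E(\MM)}\E(\{u\})$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\ShT$ the vertical arrows are the projections. Then (1) is (T4), and (2)
follows from (T2) because $\Sh(\R;E)=\Sh(\R;M)/E$. Both sides of (3) are the
closed complement of $M-F_u$, by Lemma \ref{small} and (T3).

For $\cS$ the vertical arrows have inverse image $E\mapsto y(E)$. This functor
commutes with fibre products, and surjective families of \'etal\'e spaces have
local sections, so (T1) applies. Statement (1) follows from (T4), both
identifications being the fibre over $0$. Statement (2) is the transitivity of
localization, and (3) is (T2).
\end{proof}

The \emph{flow} on $\E(\R;M)$ is the composite
$\E(\R;M)\to\E(\R;\MM)=B_{W_k}\to B_{\R}$.

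\section{The morphism from the dynamical topos to the Weil-\'etale topos}

\subsection{The flow, the closed points and the leaves}
Schemes are separated and of finite type over $k$, apart from base changes to
$\kb$. We write $Et_X$ for the site of such schemes \'etale over $X$, and
$X_{et}$ for its topos. The functor $S\mapsto S(\kb)$ identifies
$(\Spec k)_{et}$ with $B^{sm}_{G_k}$. Let $\alpha:B_{W_k}\to B^{sm}_{G_k}$ be
induced by $W_k\subset G_k$. As in \cite{FM,M}, the Weil-\'etale topos is
\[X_W:=X_{et}\times_{B^{sm}_{G_k}}B_{W_k},\]
and its flow is $X_W\to B_{W_k}\to B_{\R}$.

Fix a scheme $Y$ and put $\overline{Y}=Y\otimes_k\kb$. We identify a closed
point $v$ of $Y$ with $\Spec k(v)$. By (T2) and (T4),
\begin{equation}\label{point}
v_W\simeq B_{W_k}/v(\kb)\simeq B_{W_{k(v)}},
\end{equation}
once a point of $v(\kb)$ is chosen. Let $i_v:B_{W_{k(v)}}\to Y_W$ be induced by
$v\to Y$.

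\begin{defn}
For $u\in\MM$, put
\[\cY:=Y_W\times_{B_{W_k}}\E(\MM),\qquad
\cF_u:=\cY\times_{\E(\MM)}\E(\{u\}).\]
\end{defn}

For $\E=\cS$, formula \eqref{forget} gives $\cY=Y_W\times_{B_{\R}}\T$. In that
case $\cY$ and its leaves $\cF_u$ are those of \cite{M}.

\subsection{The comparison theorem}
Suppose given a functor $X\mapsto M_X$ with values in spaces with a continuous
action of $\R$. It need only be defined on a category of $k$-schemes containing
$Et_Y$, $Et_{\Spec k}$ and the cartesian squares in (c) below.

\begin{hyp}\label{H}
\leavevmode
\begin{enumerate}
\item[(a)] On $Et_{\Spec k}$ the functor is $S\mapsto\Sigma S(\kb)$. In
particular $M_{\Spec k}=\MM$, and $M_v$ is a circle of length $\log\#k(v)$.
\item[(b)] Arrows of $Et_Y$ give local homeomorphisms, and surjective families
give surjective families.
\item[(c)] The functor preserves the fibre products of $Et_Y$, and the products
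$Y\times_kS$ and $U\times_Yv$, for $S\in Et_{\Spec k}$, $U\in Et_Y$ and $v$ a
closed point of $Y$.
\item[(d)] The orbit $M_v\to M_Y$ is a homeomorphism onto the complement of
$M_{Y-v}$.
\end{enumerate}
\end{hyp}

Here $M_{Y-v}\to M_Y$ is an open embedding, since it is a local homeomorphism
by (b) and injective by (c). These are the assumptions under which \cite{M}
works. Condition (a) is the convention of its \S2.1. Conditions (b) and (c) are
its Hypoth\`ese 3.10, for the fibre products to which it is applied there.
Condition (d) is not listed there but is used in the proof of (ii). We too use
it only for (ii), where it is necessary (Remark \ref{nec}).

Write $M=M_Y$, with leaves $F_u$. By (a) and Proposition \ref{common}(1),(2),
we have $\E(\R;M_v)\simeq B_{W_k}/v(\kb)\simeq B_{W_{k(v)}}$. The orbit
therefore defines a morphism $\gamma_v:B_{W_{k(v)}}\to\E(\R;M)$.

\begin{thm}\label{main}
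Assume Hypothesis \ref{H}, and let $\E=\ShT$.

\emph{(i)} There is a canonical morphism $d:\E(\R;M)\to Y_W$ over $B_{W_k}$,
hence over $B_{\R}$. It induces a morphism $\tilde d:\E(M)\to\cY$ over
$\E(\MM)$.

\emph{(ii)} For every closed point $v$ of $Y$, the following square is a
pull-back.
\[\xymatrix{B_{W_{k(v)}}\ar[r]^{\mathrm{id}}\ar[d]_{\gamma_v}&
B_{W_{k(v)}}\ar[d]^{i_v}\\ \E(\R;M)\ar[r]^-{d}&Y_W}\]

\emph{(iii)} For every $u\in\MM$, the leaves $\E(F_u)$ and $\cF_u$ are closed
subtopoi of $\E(M)$ and $\cY$. The first is the inverse image of the second
under $\tilde d$, and $\cF_u\simeq\overline{Y}_{et}\times\T$.
\end{thm}

\begin{proof}
Only the two steps marked $(*)$ use that $\E=\ShT$.

(i) Let $X$ be $Y$, $\Spec k$ or a closed point of $Y$. By (a), (b) and (c),
the functor $U\mapsto M_U$ from $Et_X$ to $\Sh(\R;M_X)$ satisfies the
conditions of (T1). Composing the resulting morphism with $\pi$ gives
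\[\delta_X:\E(\R;M_X)\longrightarrow X_{et},\qquad \delta_X^*U=\pi^*M_U.\]
For each arrow $X'\to X$ of the chain $v\to Y\to\Spec k$, the canonical map
$M_{X'\times_XU}\to M_{X'}\times_{M_X}M_U$ is invertible by (c). These maps are
compatible with composition, so $\delta_X$ is natural along the chain. By (a)
and Proposition \ref{common}(1), $\delta_{\Spec k}=\alpha$. Hence $\delta_X$
and $\E(\R;M_X)\to B_{W_k}$ are the two components of a morphism
\[d_X:\E(\R;M_X)\longrightarrow X_W\]
over $B_{W_k}$, natural in $X$. Put $d=d_Y$. The morphism $\tilde d$ has
components $\E(M)\to\E(\R;M)\to Y_W$ and $\E(M)\to\E(\MM)$.

(ii) Since $Et_v=Et_{\Spec k}/v$, the morphism $\delta_v$ is the localization
of $\alpha$ at $v$. So $d_v$ is the identification \eqref{point}, and the
square commutes by naturality of $d_X$. Let $V\in Y_W$ be the inverse image of
$Y-v\in Y_{et}$. As $v_W=v_{et}\times_{Y_{et}}Y_W$, it follows from (T5) and
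(T3) that $i_v$ is the closed complement of $V$. By (d),
\[d^*V=\delta_Y^*(Y-v)=\pi^*(M-M_v).\]
By (T3) again,
\begin{equation}\label{inv}
\text{the inverse image of $i_v$ is the closed complement of $\pi^*(M-M_v)$.}
\end{equation}
$(*)$ By Lemma \ref{small}, $\gamma_v$ is an equivalence onto this subtopos. So
the square is a pull-back.

(iii) Since $\tilde d$ lies over $\E(\MM)$, Proposition \ref{common}(3) gives
\[\E(M)\times_{\cY}\cF_u\simeq\E(M)\times_{\E(\MM)}\E(\{u\})\simeq\E(F_u).\]
Thus the leaves correspond, and both are base changes of
$\E(\{u\})\to\E(\MM)$. $(*)$ This morphism is a closed embedding by Lemma
\ref{small}, so both leaves are closed.

Finally, by definition $\cF_u=Y_{et}\times_{B^{sm}_{G_k}}\E(\{u\})$. By
Proposition \ref{common}, the morphism $\T=\E(\{u\})\to B^{sm}_{G_k}$ factors
through the point $\Sh(\{u\})\to B^{sm}_{G_k}$ which sends $S$ to the fibre of
$\Sigma S(\kb)$ over $u$. A lift of $u$ to $\R$ identifies this fibre with
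$S(\kb)$, so the point is $(\Spec\kb)_{et}\to(\Spec k)_{et}$. Let $k'$ run over
the finite extensions of $k$ in $\kb$. Limits commute with fibre products, so
(T5) and (T2) give
\[Y_{et}\times_{B^{sm}_{G_k}}(\Spec\kb)_{et}
\simeq\varprojlim\, Y_{et}\times_{B^{sm}_{G_k}}(\Spec k')_{et}
\simeq\varprojlim\,(Y\otimes_kk')_{et}\simeq\overline{Y}_{et}.\]
Hence $\cF_u\simeq\overline{Y}_{et}\times\T$.
\end{proof}

\subsection{The case of big topoi}
We now return to the definitions of \cite{M}.

\begin{thm}\label{big}
Assume Hypothesis \ref{H}, and let $\E=\cS$.

\emph{(i)} Theorem \ref{main}\emph{(i)} holds, and $\tilde d$ is the base
change of $d$ along $\T\to B_{\R}$.

\emph{(ii)} The square of Theorem \ref{main}\emph{(ii)} commutes, and
$\gamma_v$ is an equivalence onto the largest open subtopos of $\cS(\R;M)$
contained in the inverse image of $i_v$. The square is a pull-back if and only
if $M_v$ is open in $M$.

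\emph{(iii)} Theorem \ref{main}\emph{(iii)} holds with ``open'' in place of
``closed''. If $Y\neq\emptyset$, neither leaf is a closed subtopos.
\end{thm}

\begin{proof}
The preceding proof applies, apart from the steps $(*)$. The description of
$\tilde d$ follows from \eqref{forget}. Statement (ii) follows from \eqref{inv}
and Lemma \ref{sub}. The leaves are open, being base changes of the open
embedding $\cS(\{u\})\to\cS(\MM)$.

Suppose that one of the leaves is closed. Then $\cS(F_u)$ is closed by (T3), so
$F_u$ is open in $M$ by Lemma \ref{sub}. If $Y\neq\emptyset$, choose a closed
point $v$. The preimage of $F_u$ in the circle $M_v$ is then open, finite and
nonempty, which is absurd.
\end{proof}

\begin{ex}
Take $Y=\Spec k$, which is smooth and proper. Condition (a) defines the
functor, $M$ is the circle $\MM$, and every assumption of
\cite[Th\'eor\`eme 3.11]{M} holds. The leaf $\T\to\cS(\MM)$ is not closed. This
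is an unconditional counterexample to part (iii) of that theorem.
\end{ex}

\begin{ex}
Let $Y$ be smooth of pure dimension $n>0$. For a system of the conjectured
shape \cite[\S2]{M}, the leaf $F_0$ is locally the product of an open subset of
$\mathbb{C}^n$ and a totally disconnected space. It has no isolated point, so
no orbit $M_v$ is open. Thus part (ii) of \cite[Th\'eor\`eme 3.11]{M} fails at
every $v$ whenever such a system exists.

We make no claim about its existence, but Hypothesis \ref{H} itself is easily
satisfied. Let $K$ be the completion of an algebraic closure of $\kb((t))$. Put
$M_X=\Sigma X(K)$, where $X(K)$ has the valuation topology and $\varphi$ acts
through the automorphism $x\mapsto x^q$ of $K$. Conditions (a), (c) and (d) are
immediate, and (b) follows from the implicit function theorem and the
Nullstellensatz. The space $Y(K)$ is locally homeomorphic to $K^n$, so again no
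orbit $M_v$ is open. Here the square in (ii) is a pull-back for $\ShT$ and is
not one for $\cS$. (For related non-archimedean systems, see \cite{P}.)
\end{ex}

\begin{rem}\label{nec}
Condition (d) cannot be dropped from (ii), for either choice of $\E$. Assume
(a), (b), (c), that $M_v\to M$ is a closed embedding, and that the square is a
pull-back. Then $M_v\cap M_{Y-v}=M_{\emptyset}=\emptyset$. If
$m\notin M_{Y-v}$, then (T3) shows that $\E(\{m\})\to\E(\R;M)$ factors through
$\gamma_v$. It therefore pulls $\pi^*(M-M_v)$ back to the initial object, and
$m\in M_v$.
\end{rem}

\begin{rem}
For $\E=\ShT$, the topos $\cY$ is the base change of $Y_W$ to $\ShT(\MM)$
rather than $Y_W\times_{B_{\R}}\T$. Some change of this kind is unavoidable:
by Theorem \ref{big}(iii) the leaves of $Y_W\times_{B_{\R}}\T$ are not closed,
and they do not depend on the topos attached to $M$.

Lemma \ref{sub} also applies to the orbits and fixed points for number rings in
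\cite[Th\'eor\`eme 4.2]{M}. These give open embeddings, which are closed only
if the orbit or fixed point is open. Our correction uses the projection to a
circle and does not cover that case.
\end{rem}

\end{document}
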